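\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\proj}{\mathcal{P}}
\newcommand{\sw}{\mathrm{SW}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\gap}{\mathrm{BRGap}}
\newcommand{\ogd}{\texttt{OGD}}
\newcommand{\Dm}{D_{\max}}
\newcommand{\ip}[2]{\langle #1,\, #2 \rangle}

\title{Nash Equilibria via Smoothness:\\ A Proof by a Difference of Squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anagnostides and Sandholm showed that \emph{optimistic gradient descent} reaches weak Nash
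equilibria in games whose \emph{smoothness} parameters certify almost full efficiency. Their
argument goes through regret and rests on two imported lemmas. We give a self-contained proof
whose core fits on a page. It views an entire run of the algorithm as one step in a product
space. There, a single scalar bounds both the best response gaps and the prediction error, and
the theorem follows by factoring a difference of two squares. The proof needs no regret bound,
no auxiliary Lyapunov term, and no tuned constants. The bound it gives is at least four times
smaller than the original one, does not involve the size of the utility gradients, and covers
every learning rate below $1/(2L)$, where $L$ is the Lipschitz constant of the game.
\end{abstract}

\section{Introduction}

Every finite game has a \emph{Nash equilibrium} \citep{Nash50}, but finding one is intractable in
general \citep{DGP09,CDT09}. It is therefore valuable to know conditions under which players
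arrive at an equilibrium by following a simple learning rule. \citet{AS23} found such a condition
in the \emph{smoothness} framework of \citet{Roughgarden15}, which was designed for bounding the
price of anarchy. If smoothness certifies that equilibria have nearly optimal welfare, then under
optimistic gradient descent (\ogd) there is a round in which nearly all players nearly best
respond.

Their proof combines a refined regret bound for optimistic learning \citep{RS13,SALS15} with a
lemma relating best responses to the movement of the iterates \citep{APFS22}. In this paper, we
ask how little is needed to reach the same conclusion. Two textbook properties of the Euclidean
projection turn out to be enough, and they can be applied to all rounds at once.

\subsection{Our results}

We give a new proof of the following theorem, including its quantitative forms.

\begin{theorem}[Informal; \citealp{AS23}]
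Let $(\mathcal{G}_n)_{n\ge1}$ be $n$-player games that are $(\lambda_n,\mu_n)$-smooth with bounded
parameters. If $\lambda_n/(1+\mu_n)$ tends to $1$ quickly enough, then some iterate of \ogd{} is
an $(o(1),o(1))$-weak Nash equilibrium.
\end{theorem}

The idea is to track only two vectors, each with one block per round. The vector $A$ lists the
optimistic steps, and the vector $E$ lists the prediction errors, scaled by the learning rate
$\eta$. Put $N=\|A\|+\|E\|$. One triangle inequality bounds the best response gaps in terms of
$N$. Another gives $\|E\|\le \eta L N$. Finally, smoothness bounds $\|A\|^2-\|E\|^2$ from above.
This already bounds $N$, because
\begin{equation}\label{eq:key}
\|A\|^2-\|E\|^2 \;=\; N\bigl(N-2\|E\|\bigr)\;\ge\;(1-2\eta L)\,N^2 .
\end{equation}

The round-by-round estimates behind these facts are known, and we credit them in
Section~\ref{sec:related}. Our contribution is to combine them through \eqref{eq:key}. This
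removes the step in which earlier proofs balance the error of one round against the progress of
its neighbors. It also strengthens the conclusion (Theorems~\ref{thm:main}
and~\ref{thm:precise}).

\paragraph{Roadmap}
Section~\ref{sec:background} fixes definitions. Section~\ref{sec:main} states the theorem,
sketches the proof, and compares it with earlier ones. Sections~\ref{sec:related}
and~\ref{sec:conclusion} cover related work and open questions. Complete proofs are in
Appendix~\ref{app:proofs}.

\section{Background}\label{sec:background}

The setting is that of \citet{AS23}.

\paragraph{Notation}
We write $[n]=\{1,\dots,n\}$, and all norms are Euclidean. Let $\proj$ be the projection onto a
nonempty closed convex set $C$. For all vectors $v,v'$ and all $y\in C$,
\begin{equation}\label{eq:proj}
\ip{v-\proj(v)}{y-\proj(v)}\le 0
\qquad\text{and}\qquad
\|\proj(v)-\proj(v')\|\le\|v-v'\|;
\end{equation}
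see, for example, \citet{FP03}. These are the only results that we use without proof. Projection
onto a product of sets acts on each factor separately.

\paragraph{Multilinear games}
Player $i\in[n]$ chooses $x_i$ from a nonempty compact convex set $\cX_i\subseteq\R^{d_i}$. Let
$\cX=\prod_i\cX_i$. We write $D_{\cX}$ for the diameter of $\cX$ and $\Dm$ for the largest
diameter of any $\cX_i$, so that $D_{\cX}^2\le n\Dm^2$. The utility of player $i$ is
$u_i(x)=\ip{F_i(x)}{x_i}$, where $F_i(x)$ depends only on the others' strategies $x_{-i}$. The
map $F=(F_1,\dots,F_n)$ is the \emph{operator} of the game. It is assumed to be $L$-Lipschitz on
$\cX$ for some $L>0$.

\paragraph{Smooth games}
The \emph{social welfare} is $\sw(x)=\sum_i u_i(x)$. Its maximum over $\cX$ is denoted by $\opt$
and assumed to be positive.

\begin{definition}[Smooth game; \citealp{Roughgarden15}]
Let $\lambda>0$ and $\mu>-1$. A game is \emph{$(\lambda,\mu)$-smooth} if some welfare-maximizing
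$x^\star\in\cX$ satisfies
\[
\sum_{i=1}^n u_i(x_i^\star,x_{-i})\ge\lambda\,\opt-\mu\,\sw(x)\qquad\text{for all }x\in\cX .
\]
\end{definition}

Taking $x=x^\star$ shows that $\lambda\le 1+\mu$.

\paragraph{Nash equilibrium}
The most that player $i$ can gain by deviating from $x$ is the \emph{best response gap}
\[
\gap_i(x)=\max_{y_i\in\cX_i}\ip{F_i(x)}{y_i-x_i}\;\ge 0 .
\]

\begin{definition}[Weak Nash equilibrium; \citealp{BPR16}]
A profile $x$ is an \emph{$(\alpha,\delta)$-weak Nash equilibrium} if $\gap_i(x)>\alpha$ for at
most $\delta n$ players. For $\delta=0$ it is an \emph{$\alpha$-Nash equilibrium}.
\end{definition}

\paragraph{Optimistic gradient descent}
Fix a learning rate $\eta>0$ and any starting point $x^{(0)}=z^{(1)}\in\cX$. In round $t\ge1$, the
players play $x^{(t)}$ and update an auxiliary profile $z^{(t)}$ according to
\begin{equation}\label{eq:ogd}\tag{\ogd}
x^{(t)}=\proj\bigl(z^{(t)}+\eta F(x^{(t-1)})\bigr),\qquad
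z^{(t+1)}=\proj\bigl(z^{(t)}+\eta F(x^{(t)})\bigr),
\end{equation}
where $\proj$ projects onto $\cX$. Since $\cX$ is a product, each player can run its own block of
the update.

\section{Convergence to Nash equilibria via a difference of squares}\label{sec:main}

We now state the quantitative result. It contains Theorem~3.1 of \citet{AS23} and its precise
version, Theorem~A.2 of that paper.

\begin{theorem}\label{thm:main}
Let an $n$-player game with an $L$-Lipschitz operator be $(\lambda,\mu)$-smooth, where
$\lambda\ge(1-\epsilon)(1+\mu)$, and put $\gamma=L\cdot\opt\cdot\epsilon$. Run \ogd{} for $T$
rounds with $\eta=1/(4L)$.
\begin{enumerate}
\item If $\epsilon>0$ and $T\ge 2L^2D_{\cX}^2/((1+\mu)\gamma)$, then some $t^\star\in[T]$
satisfies
\[
\sum_{i=1}^n\gap_i(x^{(t^\star)})^2\le R:=32(1+\mu)\Dm^2\,\gamma .
\]
For every $\delta\in(0,1)$, the profile $x^{(t^\star)}$ is a
$\bigl(\sqrt{R/(\delta n)},\,\delta\bigr)$-weak Nash equilibrium.
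\item If $\epsilon=0$, then for every $T\ge1$ some $t^\star\in[T]$ satisfies
\[
\sum_{i=1}^n\gap_i(x^{(t^\star)})^2\le \frac{32L^2\Dm^2D_{\cX}^2}{T}.
\]
\end{enumerate}
In particular, if $\epsilon>0$ and $\Dm,\mu$ are bounded independently of $n$, then
$\lceil O(nL^2/\gamma)\rceil$ rounds suffice for an
$\bigl(O(\sqrt{\gamma/(\delta n)}),\delta\bigr)$-weak Nash equilibrium.
\end{theorem}

The consequences for large games follow by choosing $\delta$. If $\gamma=o(n)$, then
$\delta=(\gamma/n)^{1/3}$ gives an $(o(1),o(1))$-weak Nash equilibrium. If $\gamma=O(n^{1-\alpha})$
with $\alpha\in(0,1)$, then $\delta=n^{-\alpha/3}$ gives an
$(O(n^{-\alpha/3}),O(n^{-\alpha/3}))$-weak Nash equilibrium. If $\gamma=o(1)$, then $R=o(1)$, and
we obtain an $o(1)$-Nash equilibrium.

The original theorem has the same learning rate and the same horizon. Its two bounds are ours
with $32\Dm^2$ replaced by $128\Dm^2+8B^2/L^2$, where $B$ bounds every $\|F_i(x)\|$. Because $B$
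no longer appears, the asymptotic statements do not need the original convention $L=\Omega(1)$.

\paragraph{Proof sketch of Theorem~\ref{thm:main}}
Smoothness gives $\ip{F(x)}{x^\star-x}\ge-\Delta$ for all $x$, with
$\Delta=\epsilon(1+\mu)\opt$. Let $A$ stack the vectors $x^{(t)}-z^{(t)}$ over $t\in[T]$, let $E$
stack the vectors $\eta(F(x^{(t)})-F(x^{(t-1)}))$, and let $N=\|A\|+\|E\|$. We prove that
\begin{align}
\eta^2\sum_{t,i}\gap_i(x^{(t)})^2&\le \Dm^2N^2,\label{eq:one}\\
\|E\|&\le\eta LN,\label{eq:two}\\
\|A\|^2-\|E\|^2&\le D_{\cX}^2+2\eta\Delta T.\label{eq:three}
\end{align}
Through \eqref{eq:key}, the last two inequalities bound $N^2$, and the first converts this into a
bound on the gaps.

\paragraph{Comparison with earlier proofs}
The original proof has five stages. It bounds the sum of the regrets from below using smoothness.
It imports an upper bound on each regret. It absorbs the prediction errors in that bound into two
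sums of squared movements. It imports a lemma bounding each gap by those movements and by $B$.
Last, it squares that lemma and recombines the terms. We keep the first stage, in pointwise form.
The other four, together with the proofs of both imported results, are replaced by
\eqref{eq:one}--\eqref{eq:three}.

A proof could also be assembled from the literature on variational inequalities. The shortest
route we know starts from the one-round inequality of \citet{Popov80}. It splits
$x^{(t)}-x^{(t-1)}$ into a present and a past part, separates the two by Young's inequality, and
charges the past part to the previous round. The charging is done by reindexing a weighted sum or
by adding a weighted term to a Lyapunov function. A second splitting is then needed to recover the
gap from the terms that survive. In our proof, both splittings are plain triangle inequalities,
and both end at the same number $N$. That number is a factor of the left side of
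\eqref{eq:three}, so there are no weights to choose.

\paragraph{Extensions}
Theorem~\ref{thm:precise} allows any $\eta<1/(2L)$ and bounds the average over all rounds. By
Markov's inequality, all but a $\beta$ fraction of the iterates therefore satisfy the bounds of
Theorem~\ref{thm:main} on $\sum_i\gap_i^2$, weakened by a factor $1/\beta$. The proof also
accommodates predictions that average several past gradients (Corollary~\ref{cor:delay}).

\section{Further related work}\label{sec:related}

\paragraph{Analyses of Popov's method}
The iteration \eqref{eq:ogd} goes back to \citet{Popov80}, who modified the extragradient method
of \citet{Korpelevich76}. \citet{Orabona26} reviews Popov's proof, which covers $\eta<1/(3L)$. The
computation behind \eqref{eq:three} is the classical one for such methods
\citep{Nemirovski04,GBVVL19}, and it also underlies optimistic regret bounds \citep{RS13}.
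\citet{GBVVL19} use nonexpansiveness, as we do in \eqref{eq:two}, to obtain a recursion between
consecutive rounds. The range $\eta<1/(2L)$ is known for monotone problems \citep{HIMM19,COZ22}.
Inequality \eqref{eq:one} is a per-player form of the bound on the gap by the \emph{tangent
residual} \citep{COZ22}. \citet{WLZL21} bound the squared duality gaps of \ogd{} in zero-sum games,
and \citet{APFS22} treat games in which the sum of the regrets is nonnegative.

The closest argument to ours is that of \citet{CZ23}. They study a different,
single-projection algorithm under a weak Minty condition, and control the same residual $A+E$.
They close the estimate round by round, with two applications of
$\|a+b\|^2\le2\|a\|^2+2\|b\|^2$ and an extra Lyapunov term of weight $4\eta^4L^4$. In our setting,
\eqref{eq:key} takes the place of those steps.

\paragraph{Norms of trajectories}
Closing a feedback loop with the norm of an entire signal is the \emph{small-gain} idea of control
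theory \citep{Zames66}, which has been used in optimization by \citet{NOS17}, among others. Norms
of sequences also appear in recent regret analyses \citep{ALM26}. Inequality \eqref{eq:two} says
that a whole run of \ogd{} has small \emph{relative} error, in the spirit of the inexact proximal
method of \citet{SS99}. \citet{MOP20} view single rounds of optimistic methods as approximate
proximal steps. We are not aware of an earlier analysis of \ogd{} that concludes with
\eqref{eq:key}.

\paragraph{Smoothness and the Minty property}
For $\Delta=0$, the inequality $\ip{F(x)}{x^\star-x}\ge-\Delta$ is the \emph{Minty property}. Its
link to smoothness, recorded in Lemma~\ref{lem:minty}, is due to \citet{AS23}. Under this property,
\citet{AFSZ25} give an ellipsoid-based algorithm whose running time is polynomial in the logarithm
of the inverse accuracy. That result does not concern the trajectory of \ogd.

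\section{Conclusions and future work}\label{sec:conclusion}

The convergence of \ogd{} in nearly fully efficient smooth games reduces to three inequalities
about two vectors, joined by the factorization \eqref{eq:key}. The argument is Euclidean, and we
do not know whether an equally short one exists for other regularizers. It also controls only sums
over players. In particular, it does not address the separate result of \citet{AS23} on
clairvoyant gradient descent, which needs a regret bound for each player.

\appendix

\section{Omitted proofs}\label{app:proofs}

\subsection{Proof of Theorem~\ref{thm:main}}

Smoothness is used only through the following observation.

\begin{lemma}\label{lem:minty}
If the game is $(\lambda,\mu)$-smooth and $\lambda\ge(1-\epsilon)(1+\mu)$, then
$\Delta=\epsilon(1+\mu)\opt$ satisfies
\begin{equation}\label{eq:minty}
\ip{F(x)}{x^\star-x}\ge-\Delta\qquad\text{for all }x\in\cX .
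\end{equation}
\end{lemma}

\begin{proof}
The left side equals $\sum_i u_i(x_i^\star,x_{-i})-\sw(x)$, which by smoothness is at least
$\lambda\,\opt-(1+\mu)\sw(x)\ge(\lambda-1-\mu)\opt\ge-\Delta$.
\end{proof}

\begin{theorem}[Precise version of Theorem~\ref{thm:main}]\label{thm:precise}
Let $F$ be $L$-Lipschitz and satisfy \eqref{eq:minty} for some $x^\star\in\cX$ and $\Delta\ge0$.
For every $\eta\in(0,1/(2L))$ and every $T\ge1$, the iterates of \ogd{} satisfy
\[
\frac1T\sum_{t=1}^T\sum_{i=1}^n\gap_i(x^{(t)})^2
\;\le\;\frac{\Dm^2}{\eta^2(1-2\eta L)}\left(\frac{D_{\cX}^2}{T}+2\eta\Delta\right).
\]
\end{theorem}

\begin{proof}
Collect the run into points of $\cX^T$:
\[
X=(x^{(t)})_{t\in[T]},\quad X^-=(x^{(t-1)})_{t\in[T]},\quad
Z=(z^{(t)})_{t\in[T]},\quad Z^+=(z^{(t+1)})_{t\in[T]},
\]
and let $X^\star=(x^\star,\dots,x^\star)$. We apply $F$ and $\proj$ round by round, so $F$ is
$L$-Lipschitz on $\cX^T$ and $\proj$ is the projection onto $\cX^T$. Put
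\[
G=\eta F(X),\qquad E=G-\eta F(X^-),\qquad A=X-Z,\qquad N=\|A\|+\|E\| .
\]
The whole run is the single step $X=\proj(Z+G-E)$, $Z^+=\proj(Z+G)$. By \eqref{eq:proj}, we have
$\|Z^+-X\|\le\|E\|$, and for every $Y\in\cX^T$,
\begin{align}
\ip{G}{Y-X}&\le\ip{A+E}{Y-X},\label{eq:px}\\
\ip{G}{Y-Z^+}&\le\ip{Z^+-Z}{Y-Z^+}.\label{eq:pz}
\end{align}

\emph{Proof of \eqref{eq:one}.}
In \eqref{eq:px}, obtain $Y$ from $X$ by replacing the single block $x_i^{(t)}$ with a best
response to $x^{(t)}$. Cauchy--Schwarz gives
$\eta\,\gap_i(x^{(t)})\le\Dm\|(A+E)_i^{(t)}\|$. Square, sum over $t$ and $i$, and use
$\|A+E\|\le N$.

\emph{Proof of \eqref{eq:two}.}
Since $z^{(1)}=x^{(0)}$, the vector $Z-X^-$ consists of a zero round followed by the first $T-1$
rounds of $Z^+-X$. Hence $\|Z-X^-\|\le\|Z^+-X\|\le\|E\|$, and
\[
\|E\|\le\eta L\,\|X-X^-\|\le\eta L\bigl(\|A\|+\|Z-X^-\|\bigr)\le\eta LN .
\]

\emph{Proof of \eqref{eq:three}.}
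Write $W=Z^+-X$, so that $Z^+-Z=A+W$. Add \eqref{eq:px} at $Y=Z^+$ to \eqref{eq:pz} at
$Y=X^\star$, and expand the squares:
\begin{align*}
2\ip{G}{X^\star-X}
&\le 2\ip{A+E}{W}+2\ip{Z^+-Z}{X^\star-Z^+}\\
&=2\ip{A+E}{W}-\|A+W\|^2+\|Z-X^\star\|^2-\|Z^+-X^\star\|^2\\
&=\|E\|^2-\|A\|^2-\|W-E\|^2+\|z^{(1)}-x^\star\|^2-\|z^{(T+1)}-x^\star\|^2 .
\end{align*}
The last line is at most $\|E\|^2-\|A\|^2+D_{\cX}^2$. By \eqref{eq:minty}, the left side is at
least $-2\eta\Delta T$.

\emph{Conclusion.}
By \eqref{eq:two} and \eqref{eq:three},
\[
(1-2\eta L)N^2\le N\bigl(N-2\|E\|\bigr)=\|A\|^2-\|E\|^2\le D_{\cX}^2+2\eta\Delta T .
\]
Substituting this bound on $N^2$ into \eqref{eq:one} proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:minty}, Theorem~\ref{thm:precise} applies with $\eta=1/(4L)$ and
$\Delta=(1+\mu)\gamma/L$. The best round $t^\star$ is no worse than the average, so
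\begin{equation}\label{eq:final}
\sum_{i=1}^n\gap_i(x^{(t^\star)})^2\le\frac{32L^2\Dm^2D_{\cX}^2}{T}+16(1+\mu)\Dm^2\,\gamma .
\end{equation}
For $\epsilon=0$ this is the second item. In the first item, the choice of $T$ makes the first
term at most the second, so the total is at most $R$. If $\delta n$ or more players had a gap
above $\sqrt{R/(\delta n)}$, the left side would exceed $R$. This proves the claim about weak Nash
equilibria. Finally, any $T\ge2nL^2\Dm^2/\gamma$ makes \eqref{eq:final} at most
$16(2+\mu)\Dm^2\gamma=O(\gamma)$, and the same counting gives the asymptotic statement.
\end{proof}

\subsection{Predictions with a longer memory}

The form of the prediction mattered only in the step $\|E\|\le\eta L\|X-X^-\|$. The proof
therefore extends to recency-weighted predictions such as those of \citet{SALS15}.

\begin{corollary}\label{cor:delay}
In the first update of \eqref{eq:ogd}, replace $F(x^{(t-1)})$ by $\sum_{k=1}^Hw_kF(x^{(t-k)})$,
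where $w$ is a probability vector and $x^{(s)}=z^{(1)}$ for $s\le0$. Let $\kappa=\sum_k kw_k$.
Then Theorem~\ref{thm:precise} holds with $\kappa L$ in place of $L$, both in the range of $\eta$
and in the bound.
\end{corollary}

\begin{proof}
Let $X^{[k]}=(x^{(t-k)})_{t\in[T]}$, and redefine $E=G-\eta\sum_kw_kF(X^{[k]})$. Each
$X^{[j]}-X^{[j+1]}$ is a copy of $X-X^-$ that has been delayed by $j$ rounds, padded with zeros,
and truncated. Hence $\|X-X^{[k]}\|\le k\|X-X^-\|$, and so $\|E\|\le\eta\kappa L\|X-X^-\|$. The
rest of the proof is unchanged.
\end{proof}

\end{document}
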